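\documentclass{article}
\usepackage{amssymb,amsmath}

\title{All fullerene graphs have exponentially many Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\ep}{\hfill $\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Fullerene graphs are the cubic polyhedral graphs whose faces have size five or six. Kardo\v s and Mockov\v ciakov\'a found $2^{(n+6)/12}$ Hamilton cycles in every leapfrog fullerene graph of order $n\equiv 6\pmod{12}$, and asked whether an exponential bound holds for all fullerene graphs. We prove that it does: every fullerene graph of sufficiently large order $n$ has at least $1.06^n$ Hamilton cycles.
\end{abstract}

\section{Introduction}

Contrary to a conjecture of Tait, a cubic polyhedral graph need not be hamiltonian. If it is, then by a theorem of Smith it has at least three Hamilton cycles; see \cite{tutte} for both facts. Barnette and Goodey conjectured that faces of size at most 6 force hamiltonicity. The best known special case concerns \emph{fullerene graphs}, in which every face has size 5 or 6. After partial results, among them that of Maru\v si\v c \cite{mar}, the conjecture was settled with the help of a computer.

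\begin{theorem}[Kardo\v s \cite{kardos}]\label{th:kardos}
Every $3$-connected cubic planar graph with no face of size more than $6$ is hamiltonian.
\end{theorem}

Fullerene graphs have exponentially many perfect matchings \cite{kkms}. For Hamilton cycles, such bounds have been obtained for two families. The first consists of \emph{leapfrog} fullerene graphs, the truncated duals of fullerene graphs, subject to a parity condition.

\begin{theorem}[Kardo\v s and Mockov\v ciakov\'a \cite{km}]\label{th:km}
A leapfrog fullerene graph of order $n\equiv6\pmod{12}$ has at least $2^{(n+6)/12}$ Hamilton cycles.
\end{theorem}

The second consists of the thinnest nanotubes.

\begin{theorem}[Do\v sli\'c \cite{doslic}; Kutnar and Maru\v si\v c \cite{kutnar}; Pivotto and Royle \cite{pr}]\label{th:five}
Fullerene graphs are cyclically $5$-edge-connected. Those with a nontrivial cyclic $5$-edge-cut are the $(5,0)$-nanotubes. The $(5,0)$-nanotube on $10(k+1)$ vertices has at least $5\cdot2^k$ Hamilton cycles, with equality for even $k$.
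\end{theorem}

Kardo\v s and Mockov\v ciakov\'a asked whether every fullerene graph has exponentially many Hamilton cycles. Our result is the following answer.

\begin{theorem}\label{th:main}
Every fullerene graph of sufficiently large order $n$ has at least $1.06^n$ Hamilton cycles. Consequently, there is $c>1$ such that every fullerene graph of order $n$ has at least $c^n$ Hamilton cycles.
\end{theorem}

The second statement follows from the first by the theorems of Kardo\v s and Smith. Since $1.06>2^{1/12}$, the bound also exceeds that of Theorem \ref{th:km} for large $n$. By Theorem \ref{th:five}, the base cannot be raised above $2^{1/10}=1.0717\dots$

We treat long nanotubes of fixed circumference by growing the cycle at random from one end. For the remaining graphs we follow the plan of \cite{mar,kardos,km}: find a 2-factor consisting mostly of hexagons, and merge its cycles by means of a stable-tree decomposition. Such decompositions are governed by the theory of maximum genus (see \cite{nss}), from which we need one result.

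\begin{theorem}[Xuong \cite{xuong}; Nebesk\'y \cite{nebesky}]\label{th:neb}
Let $W$ be a connected graph of even cycle rank. For $A\subseteq E(W)$, let $W-A$ have $c(A)$ components, of which $b(A)$ have odd cycle rank. If $c(A)+b(A)\le|A|+2$ for all $A$, then the edges outside some spanning tree of $W$ can be partitioned into adjacent pairs.
\end{theorem}

\section{Preliminaries}

Let $G$ be a fullerene graph of order $n$ and let $T$ be its dual. We build $T$ from $n$ unit equilateral triangles. This surface is flat except at the twelve vertices of degree 5, which we call \emph{pentagons}.

A black and white coloring of $V(T)$ is \emph{admissible} if no triangle is monochromatic. An edge is a \emph{hole} if its ends have the same color, and is \emph{crossed} otherwise. In an admissible coloring the crossed edges are dual to a 2-factor of $G$, whose cycles we call \emph{curves}. A \emph{component} is a component of the subgraph induced by one color. There is one more component than there are curves.

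A coloring of a triangulated disc is \emph{acyclic} if it has no monochromatic cycle, or equivalently, if it is admissible and no curve closes up in the disc.

The first lemma is a form of Grinberg's condition.

\begin{lemma}\label{l:parity}
If an admissible coloring of $T$ has $b$ black pentagons, then the number of curves is congruent to $(n+b)/2$ modulo $2$.
\end{lemma}

Proof. Let the black subgraph have $v$ vertices and $e$ edges. Counting triangles at black vertices gives $n=6v-b-2e$, so $(n+b)/2\equiv v-e$. The union of the black faces of $G$ is a planar surface of Euler characteristic $v-e$, and its boundary components are the curves. \ep

A disc $D$ in $T$ is \emph{convex} if its boundary vertices have degree at most 4 in $D$. Put $\omega(e)=1$ if $e$ is crossed and $\omega(e)=-2$ if $e$ is a hole.

\begin{lemma}\label{l:disc}
Let $D$ be a convex disc, with a sign $\sigma(e)=\pm1$ on each boundary edge. Let $\tau\in\{0,\pm2,\pm4\}$ satisfy $\tau\equiv\sum\sigma(e)\pmod3$. Then $D$ has an acyclic coloring with $\sum\sigma(e)\omega(e)=\tau$.
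\end{lemma}

Proof. We use induction. For a triangle, equal signs give the sum $0$, the signs $++-$ give $-2$ and $4$, and the signs $--+$ give $2$ and $-4$. Let $D$ be larger.

If the boundary has a chord, then $D$ has a vertex of degree 2. Indeed, for any chord $uv$, the vertex $u$ lies in just one triangle $uvu'$ on some side of it. Choose the chord, its end $u$ and this side so that the side is minimal. If $vu'$ were a chord, then $v$ would lie in just one triangle beyond it, contrary to minimality. So $u'$ has degree 2.

\medskip
CASE 1: There is a vertex of degree 2, or there are two vertices of degree 3. Let $y_1\dots y_\ell$ be a single vertex of degree 2 if there is one, and otherwise a shortest boundary path between two vertices of degree 3. Its outside neighbors form a walk $x_0\dots x_\ell$, where $y_i$ is adjacent to $x_{i-1}$ and $x_i$. The vertices $x_1,\dots,x_{\ell-1}$ are interior. They are also distinct: if $x_i=x_{i'}$ with $i'-i>0$ minimal, then the six triangles at $x_i$ force $x_{i+1}=x_{i'-1}$, so $i'=i+2$ and $x_{i+1}$ has degree 3, which is impossible. Hence deleting the $y_i$ leaves a convex disc $D'$.

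Given an acyclic coloring of $D'$, color each $y_i$ oppositely to $x_{i-1}$. When the vertices are added in the order $y_\ell,\dots,y_1$, each has at most one earlier neighbor of its own color. So the coloring stays acyclic. Let $s_0,\dots,s_\ell$ be the signs along $x_0y_1\dots y_\ell x_\ell$. This path contributes
$$
s_0-s_\ell+\sum_{i=1}^{\ell-1}s_i\,\omega(x_{i-1}x_i)-s_\ell\,\omega(x_{\ell-1}x_\ell).
$$
Thus the sum for $D$ equals $\varepsilon=s_0-s_\ell$ plus a sum of the same kind for $D'$. The mirror rule, which colors $y_i$ oppositely to $x_i$, gives $-\varepsilon$ plus another such sum. One of $\tau-\varepsilon$ and $\tau+\varepsilon$ lies in $\{0,\pm2,\pm4\}$. We choose the corresponding rule and apply induction. The congruence is inherited because $\omega\equiv1\pmod3$.

\medskip
CASE 2: The boundary is $y_0y_1\dots y_\ell$, where $y_0$ has degree 3 and the other vertices have degree 4. As above, deleting it leaves a convex disc, bounded by $x_0\dots x_\ell$ with $x_\ell=x_0$. Color $y_1,\dots,y_\ell$ by the first rule, and $y_0$ oppositely to $y_\ell$. Since $x_0$ and $y_1$ have different colors, no cycle arises. The same computation applies with $\varepsilon=\sigma(y_\ell y_0)-\sigma(y_0y_1)$, and the mirror rule again gives $-\varepsilon$.

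\medskip
CASE 3: All boundary vertices have degree 4. Delete them, and use the first rule cyclically. The sum for $D$ is then itself a sum of the same kind for $D'$. The new boundary is not monochromatic, and each of its maximal monochromatic paths is joined to its own color in $D'$ by exactly one edge. So the coloring is acyclic. \ep

Let $W$ be a connected graph of maximum degree 3 and cycle rank $2s$. Its vertices of degree 3 are \emph{branch vertices}. A stable set $S$ of branch vertices is \emph{decomposing} if $W-S$ is a tree. By counting edges, a set $S$ of branch vertices is decomposing if and only if $|S|=s$ and $W-S$ is a forest. The next two lemmas extend the counting argument and the ear argument of \cite{km}. The first combines the Pfaffian of Lov\'asz \cite{lovasz} with the usual distance bound for Reed--Muller codes.

\begin{lemma}\label{l:count}
If $W$ has a decomposing set, then it has at least $2^s$ of them.
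\end{lemma}

Proof. We work over $\mathbb F_2$. For a branch vertex $v$, choose two edges $e,f$ at $v$ and define an alternating form on the cycle space by $\alpha_v(Z,Z')=Z_eZ'_f+Z_fZ'_e$. For $|S|=s$, the $2s$ coordinates chosen at $S$ are independent on the cycle space exactly when no cycle avoids $S$. Hence
$$
P(x):=\operatorname{Pf}\Big(\sum_v x_v\alpha_v\Big)=\sum_{S\text{ decomposing}}\ \prod_{v\in S}x_v .
$$
Now $\alpha_v(Z,Z')=1$ exactly when $v$ has degree one in $Z\cap Z'$. So $\sum_v\alpha_v=0$, and $P$ does not change when 1 is added to every variable. It follows that every set of fewer than $s$ vertices lies in an even number of decomposing sets.

Any nonempty family of sets with this property has at least $2^s$ members. Indeed, if $s\ge1$, it has two members, so some element splits it into two nonempty subfamilies. Both have the property for $s-1$. \ep

\begin{lemma}\label{l:ears}
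Let $W$ be plane, and let $\Lambda$ be a set of faces, each bounded by a cycle with at most six branch vertices. Call three faces of $\Lambda$ with a common vertex a \emph{triple}. Suppose that
\begin{itemize}
\item[(i)] every cycle of $W$ meets the boundary of a face of $\Lambda$;
\item[(ii)] every face of $\Lambda$ lies in a triple, and any two triples are linked by a sequence of triples in which consecutive ones share two faces;
\item[(iii)] some triple and all its neighboring faces belong to $\Lambda$ and form a piece of the hexagonal lattice.
\end{itemize}
Then $W$ has a decomposing set.
\end{lemma}

Proof. Let $A\subseteq E(W)$, and let $Y_1,\dots,Y_m$ be the 2-cores of those components of $W-A$ that contain cycles. We call them \emph{parts}. Contracting the parts gives a graph of cycle rank $|A|-c(A)+1$. We show that this rank is at least $m-1$. We add the faces of $\Lambda$ one by one, and compare the number of parts met with the cycle rank after contraction.

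A part that meets a face contains at least two of its branch vertices, or its whole boundary. Let $v$ be the central vertex in (iii). If $v$ lies in a part, that part has three branch vertices on one of the faces at $v$. So in any case some face $f$ at $v$ meets at most two parts. We start with $f$. The number of parts met then exceeds the rank by at most one.

An ear that meets a new part raises the rank, and it contains at least two internal branch vertices of that part. Suppose first that some neighbor of $f$ meets at most one new part. We add it next. Otherwise, the six neighbors of $f$ meet two new parts each and at most six altogether, and they are added by six ears, none contained in a part. We then add all six. Either way the excess does not grow.

By (ii), the other faces can be ordered so that each forms a triple with two earlier faces. Each of their ears has at most three internal branch vertices, and so meets at most one new part. By (i), every part is met in the end. This proves the bound on the rank.

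Since $b(A)\le m$, Theorem \ref{th:neb} applies. The middle vertices of its $s$ pairs of edges are distinct branch vertices, and deleting them leaves a forest. \ep

Finally, we need a variant of Darroch's rule for the mode \cite{darroch}.

\begin{lemma}\label{l:mode}
Let $S$ be a sum of independent Bernoulli variables with means $p_i\in[\frac12,1)$. If $m$ is an integer and $\mathbb ES\ge m-\frac12$, then $\Pr(S=m)\ge\Pr(S=m-1)$.
\end{lemma}

Proof. Otherwise, increase all the odds by a common factor until the two probabilities are equal. Then $\mu=\mathbb ES>m-\frac12$. Let $P_i$ be the distribution of $S$ without its $i$-th term. Put $a_i=P_i(m-1)-P_i(m)$ and $b_i=P_i(m-1)-P_i(m-2)$. The equality of the two probabilities says that $(1-p_i)a_i=p_ib_i$. As $P_i$ is unimodal, $a_i\ge b_i\ge0$. Expanding $S-\mu$ term by term gives
$$
\begin{gathered}
(m-\mu)\Pr(S=m)=\sum p_i(1-p_i)a_i,\\
(\mu-m+1)\Pr(S=m-1)=\sum p_i(1-p_i)b_i .
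\end{gathered}
$$
So $\mu\le m-\frac12$, a contradiction. \ep

\section{Results}

Proof of Theorem \ref{th:main}. Suppose that there is an infinite sequence of fullerene graphs with fewer than $1.06^n$ Hamilton cycles. We pass to subsequences freely. Either the duals contain longer and longer pieces of one fixed infinite cylinder, or no subsequence has this property. We treat the two cases in turn.

\subsection*{Nanotubes}

Draw the triangular lattice on $\mathbb Z^2$, with edge directions $(1,0)$, $(0,1)$ and $(1,1)$. The fixed cylinder is its quotient by a vector $(p,-q)$ with $p,q\ge0$. In this part, all implied constants may depend on $p$ and $q$.

A \emph{ring} is a closed path with $p$ steps to the right and $q$ steps down. Rings are dual to cyclic edge-cuts, so by Theorem \ref{th:five} we may assume $p+q\ge6$. The unit squares form $p$ columns and $q$ rows, which wind along the cylinder. If $q=0$, there is instead one closed row between any two consecutive rings.

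Choose $j\in\{0,2,-2\}$ so that
$$k=(p-q+2j)/3$$
is an integer. Exchanging $p$ and $q$ negates $j$ and $k$. So we may assume that $k\ge0$, and that $p\ge q$ if $k=0$. Then $k<p$, and $N=p+q-k$ is even and at least 4.

Extend the cylinder in $T$ until each of its two bounding geodesics meets a pentagon. By the Gauss--Bonnet theorem, each remaining disc has six pentagons, of which at most five are interior. A disc with perimeter $\ell$ and interior curvature $\kappa<2\pi$, all of it nonnegative, has area at most $\ell^2/(4\pi-2\kappa)$ by Alexandrov's inequality \cite{bz}. So the cylinder contains $n/2-O(1)$ squares.

Through a pentagon on a bounding geodesic, draw the ring that lies in the cylinder and consists of one horizontal and one vertical segment. The disc that it cuts off has angle $180^\circ$ at the pentagon and $120^\circ$ at the other corner. For $q=0$, take the geodesic itself. We obtain two convex discs, the \emph{caps}.

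In an admissible coloring, each square has one of four types:
\begin{itemize}
\item a \emph{passage}: two opposite sides are crossed;
\item a \emph{double turn}: curves run from bottom to right and from left to top;
\item a \emph{join}: only the bottom and left sides are crossed;
\item a \emph{birth}: only the top and right sides are crossed.
\end{itemize}
Hence the number of horizontal holes minus the number of vertical holes is the same on all rings. We call it the \emph{flux}.

We extend acyclic colorings of the first cap in the direction $(1,1)$. The crossed edges divide the bounding ring into monochromatic \emph{runs}. If there are $2m$ runs, then there are $m+1$ components, and each contains a run. A run is \emph{isolated} if it is the only run of its component.

The type of a new square is forced unless its bottom and left sides are both crossed. In that case the square is a \emph{meeting}, and its lower left corner is a run $R$. The meeting is \emph{blocked} if $R$ is isolated, since a join would then close a curve. Otherwise it is \emph{free}, and a join removes $R$ and merges the two components beside it. A birth creates a new component.

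A coloring of a part of the cylinder is \emph{plain} if it has no vertical holes. In a plain coloring of flux $k$, there are $k$ columns of holes, and $N$ curves run from one end to the other.

\begin{claim}\label{c:cap}
Each cap has an acyclic coloring of flux $k$. Any acyclic extension of it can be continued acyclically so that it becomes plain within bounded distance. The number of black pentagons in the cap is even.
\end{claim}

Proof. Give horizontal edges the sign $+1$ and vertical edges the sign $-1$. The sum in Lemma \ref{l:disc} is then $p-q$ minus three times the flux, so we take $\tau=-2j$.

For $q=0$, the plain continuation is available at once. For $q>0$, continue without joins. Every row crosses every column repeatedly, and two holes that cross disappear in a birth. As $k\ge0$, only horizontal holes survive.

Enlarge the cap to a ring in the plain part consisting of two segments (one if $q=0$). Let it have $b$ black pentagons. We count incidences of black vertices with its triangles modulo 2. Counting by vertices gives $b$, plus the number of black vertices of the ring, plus the number of black corners. The last term is congruent to $q$. Counting by triangles gives the number of triangles, which is congruent to $p+q$, plus the number of black edges of the ring. There are $N/2$ black runs, so $b\equiv p+N/2=j+2p-2k\equiv0$. \ep

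\begin{claim}\label{c:mix}
Any acyclic extension of flux $k$ can be continued acyclically, within bounded distance, to reach either one of the following goals:
\begin{itemize}
\item[(i)] it becomes plain, and one of the colors has a single component;
\item[(ii)] it agrees from then on with a prescribed plain coloring of flux $k$, and has at most two white components.
\end{itemize}
\end{claim}

Proof. First make the coloring plain. Let $w$ be the number of white components. A \emph{switch} at a non-isolated run $R$ is a join at $R$, followed by the birth of a component of the color of $R$, after which the coloring is plain again.

If $w>1$, some black run is not isolated, and a switch there lowers $w$ by one. If $w=1$, a switch at a white run gives $w=2$. So it suffices to find a bounded sequence of at least $N$ switches that leads to the prescribed coloring, each of which can be made at any non-isolated run.

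\medskip
CASE 1: $k\ge1$. Take a column of holes whose left neighbor is not one. A join in the left column is followed by a birth in the next square. This is a switch, and it moves the column of holes one step to the left. The successive meetings in the left column visit all runs in turn, so by waiting we can choose the run.

Since $k<p$, such steps take any set of $k$ columns to any other. Each step reverses the colors on one of the $p$ vertical lines from then on. So moving every column of holes to the place of the preceding one reverses all colors. Thus every plain coloring of flux $k$ can be reached, with as many switches as we need.

\medskip
CASE 2: $k=0$ and $p$ is odd. The plain colorings are the two chessboard colorings, and all their squares are meetings. A join in square $(x,y)$ sends out two holes, which meet in a birth in square $(x+p,y)$. Beyond them the chessboard is reversed. As $p$ is odd, this is a switch.

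\medskip
CASE 3: $k=0$ and $p$ is even. Now the operation of Case 2 reverses the chessboard and leaves $w$ unchanged. Any two runs of equal color contain corners $(x,y)$ and $(x+d,y-d')$, with $d,d'$ odd, $0<d<p$ and $0<d'<q$. Joins in these two squares lead to births in the squares $(x+d,y)$ and $(x+p,y-d')$. Both new components have the color of the two runs.

So whenever a color has at least three components, we can lower their number by two. This gives (ii). Since $p-q\in\{0,4\}$, the total number $N/2+1$ of components is odd. One color therefore has an odd number of components, which gives (i). \ep

\begin{claim}\label{c:glue}
The first cap has an acyclic coloring of flux $k$ such that each of its acyclic extensions, stopping at least a certain constant distance before the second cap, can be completed to a coloring of $T$ with a single curve.
\end{claim}

Proof. The half-turn of the cylinder preserves our definitions. Apply Claims \ref{c:cap} and \ref{c:mix}(i) to the second cap, and name the colors so that black is connected. Continue the resulting plain coloring towards the first cap.

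Color the first cap by Claim \ref{c:cap}. Exchanging its colors replaces an even number $b$ of black pentagons by $6-b$. By Lemma \ref{l:parity}, for one of the two choices every completion has an odd number of curves.

Now connect a given extension to the plain coloring by Claim \ref{c:mix}(ii). The result has one black component and at most two white components. So it has at most two curves, and hence exactly one. \ep

It remains to find $\Omega(\lambda^t)$ pairwise incompatible acyclic extensions by $t$ squares, for some $\lambda>1.06^2=1.1236$.

\begin{claim}\label{c:zig}
If $q=0$, we can take $\lambda=1.128$.
\end{claim}

Proof. Two consecutive runs cannot both be isolated. So at least $N/2$ meetings of a plain row are free, and any one of them can be replaced by a join, followed by a birth above the next hole. This gives $N/2+1$ extensions by one row. For $p=6,\dots,11$ these numbers are $3,4,3,4,5,4$, and each exceeds $1.13^p$.

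Let $p\ge12$. The $k$ holes of the ring are separated by gaps of crossed edges. Mark a hole that is followed by at least two crossed edges; one exists since $N>k$. Let each hole either stay or move left to any position in the gap before it, except the first two positions after the marked hole. We show that every such move can be realized in two rows.

Fill both rows column by column, starting just after the marked hole with two crossed vertical edges. Use double turns wherever there is a choice, except in a column to which a hole is to move. There, make a join in the lower square if it closes no curve, and otherwise in the upper square. The two pairs of curve ends involved share exactly one end, so they cannot both close a curve. The resulting vertical hole disappears in the column of the next old hole, after which both vertical edges are crossed again. Thus the two rows close up. No curve closes at that moment, because the two curves entering the first column reach the upper ring within two columns.

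Delete the two reserved positions. The moves are then those of $M=N-2$ particles on a cycle of length $P=p-2$, each staying or advancing one step without collision. Their transfer matrix is irreducible. It is the $M$-th exterior power of $I+C$, where $C$ is the cyclic shift with $C^P=(-1)^{M-1}I$ (compare \cite{bb}). By concavity, the logarithm of its largest eigenvalue satisfies
$$
\sum_{i=1}^M\ln\Big(2\cos\frac{\pi(2i-M-1)}{2P}\Big)\ \ge\ P\,J(M/P),
\qquad J(\rho)=\int_{-\rho/2}^{\rho/2}\ln(2\cos\pi x)\,dx .
$$
For $p\ge12$ we have $\frac12\le M/P\le\frac34$. The function $J$ is concave, with $J(\frac12)=0.291\dots$ and $J(\frac34)=0.312\dots$ So the growth rate per square is at least $\exp(0.29(p-2)/(2p))>1.128$. \ep

\begin{claim}\label{c:chiral}
If $q\ge1$, we can take $\lambda=1.126$.
\end{claim}

Proof. Start from a plain ring and add squares in the following order. Choose a horizontal hole of the current ring, and advance the nearest row on its left until that row has passed it. If there is no horizontal hole, add any one square. Repeat.

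A row that has just passed a horizontal hole ends in a crossed edge. So at the time of a meeting, the ring has no vertical hole if $k\ge1$, and at most one if $k=0$. Hence it has at least four runs. It can have exactly four only if $q=1$ or $(p,q)\in\{(4,2),(3,3)\}$.

\medskip
(Accounting) Say that a crossed edge of the ring \emph{points} to the run containing its left end if it is horizontal, and its lower end if it is vertical. Let $X$ be the number of edges pointing to isolated runs. Let $a$ be the number of double turns so far, and put $\Psi=a+X/2$.

A passage does not change $\Psi$. A birth does not increase it, since the two new edges point to the two halves of a run that has just been split. At a blocked meeting, $a$ rises by 1 and $X$ falls by 2.

Consider a free meeting at a run with $i$ isolated neighbors. A double turn raises $\Psi$ by $1+i/2$. If $i\le1$, a join makes at most one run isolated, so it raises $\Psi$ by at most 1. If $i=2$ and there are at least six runs, a join merges two isolated runs into one and leaves $\Psi$ unchanged.

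If there are four runs, then $i=2$, and a join is followed by a birth before the next meeting. We count the two together. Afterwards $X\le2$, so $\Psi$ rises by at most 1. If moreover $q=1$, the two surviving crossed edges are horizontal. Exactly one of them points to an isolated run both before and after, so $\Psi$ is unchanged.

\medskip
(Random growth) Suppose that $(p,q)\notin\{(4,2),(3,3)\}$. Give each square an independent variable $\xi$, equal to 0 with probability $\frac13$ and to 1 otherwise. At a free meeting, make a join exactly when $\xi=0$. For $i=0,1,2$, the expected rise of $\Psi$ is at most $1,\frac43,\frac43$ respectively. So the number $f$ of free meetings among the first $t$ squares satisfies
\begin{equation}\label{e:f}
\mathbb E f\ge\tfrac34\,\mathbb Ea-O(1).
\end{equation}

We compare this process with the \emph{unrestricted} process, which obeys $\xi$ at blocked meetings too. The latter is a case of the stochastic six-vertex model \cite{gs}. Its state is the set of rows and columns that carry holes. Give weight $3^{-b}$ to each state with $b$ vertical and $k+b$ horizontal holes.

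These weights are invariant under adding a square. Indeed, a single hole passes, two holes vanish, and no holes become two with probability $\frac13$. Start the unrestricted process from this distribution. Then each square is a meeting with probability
$$
r=\frac{Z(p-1,q-1)}{Z(p,q)},\qquad Z(p,q)=\sum_b3^{-b}\binom p{k+b}\binom qb .
$$

On the universal cover, let $h$ increase by $\omega(e)$ along each edge $e$ directed right or up. Let a square have lower left corner $v$, upper right corner $v'$ and other corners $u,u'$. Then $h(v')=h(v)+2$ at a double turn and $h(v')=h(v)-1$ otherwise. In the unrestricted process,
$$h(v')=\min\{h(u)+1,\ h(u')+1,\ h(v)-1+3\xi\}.$$
Our process obeys the same monotone rule, with some values of $\xi$ raised to 1. The two processes have the same flux, so their initial functions $h$ differ by a bounded amount. Hence ours is never lower by more than a constant, and it makes at least as many double turns, up to a constant. The set of the first $t$ squares is fixed up to $O(1)$ squares. Therefore
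\begin{equation}\label{e:a}
\mathbb Ea\ge\tfrac23rt-O(1).
\end{equation}

We show that $r\ge\frac38$. Let $B_i$ be the coefficient of $x^i$ in $(1+x)^{p-1}(1+\frac1{3x})^{q-1}$. Then
$$
\frac1r=\frac43+\beta+\gamma,\qquad\beta=\frac{B_{k-1}}{B_k},\quad\gamma=\frac{B_{k+1}}{3B_k},
$$
and $\beta\gamma\le\frac13$ by log-concavity. If $\beta,\gamma\le1$, then $\beta+\gamma\le1+\beta\gamma\le\frac43$, as required.

Up to a factor and a shift by $q-1$, the $B_i$ are the distribution of a sum of $p-1$ Bernoulli variables of mean $\frac12$ and $q-1$ of mean $\frac34$. By Lemma \ref{l:mode}, $\beta\le1$ when $2p+q\ge8j-3$. By the substitution $x\mapsto1/(3x)$, also $\gamma\le1$ when $p+2q\ge-8j-3$. This leaves five pairs, for which we compute $r$ directly:
$$
\begin{array}{c|ccccc}
(p,q)&(5,1)&(4,2)&(3,4)&(6,2)&(8,1)\\ \hline
k&0&2&1&0&1\\
r&3/8&30/79&9/23&2/5&21/52
\end{array}
$$
So $r\ge\frac38$ always, and (\ref{e:f}) and (\ref{e:a}) give $\mathbb Ef\ge\frac3{16}t-O(1)$. The entropy of the first $t$ steps is $(\log_23-\frac23)\,\mathbb Ef\ge0.172\,t-O(1)$ bits. As $2^{0.172}>1.126$, there are enough outcomes.

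\medskip
(The two remaining cylinders) Among the first $t$ squares, let $d$ have a hole as their right side and $e$ have a hole as their bottom side. Then $t=a+d+e$. Averaging the flux over the translates of a ring gives $pe-qd=kt+O(1)$. Hence
$$(p-k)t=pa+(p+q)d+O(1).$$
Suppose that we chose $y$ double turns and $z$ joins at free meetings. The accounting gives $a\le2y+z+O(1)$. A ring through a vertical hole has at most $p-k-1$ crossed horizontal edges. So a vertical hole survives at most $p-k-1$ passages, and $d\le(p-k)z$.

For both $(4,2)$ and $(3,3)$ we get $t\le4y+8z+O(1)$. Now choose double turns and joins with probabilities $\theta$ and $\theta^2$, where $\theta+\theta^2=1$. Every outcome has probability $\theta^{y+2z}=O(\theta^{t/4})$, and $\theta^{-1/4}>1.127$. \ep

Claims \ref{c:glue}--\ref{c:chiral} give $\Omega(1.126^{n/2})$ Hamilton cycles, a contradiction.

\subsection*{Cones}

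Now suppose that no fixed cylinder occurs with unbounded length. We may assume that the balls around each pentagon converge to an infinite triangulation. Such a limit is a plane with at most six pentagons. Outside a compact set it is a half-cylinder if there are six, and a Euclidean cone of angle $m\cdot60^\circ$ if there are $6-m$ (see \cite{kb} for these cones). The first possibility is excluded. In the second, $m$ lattice segments far from the apex bound a convex disc with $m$ corners of $120^\circ$.

Thus the pentagons lie inside disjoint discs $D_1,\dots,D_r$ of this kind. The discs do not depend on $n$, and they are surrounded by larger and larger portions of their cones.

Moreover, for each $R$, every ball of radius $R$ far enough from the discs is Euclidean. Otherwise, a limit taken far from the pentagons would be a cylinder. Packing such balls along a shortest path shows that the diameter of $T$ is $o(n)$.

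Take the coloring of $T$ given by one Hamilton cycle (Theorem \ref{th:kardos}). We may assume that its restrictions to the $D_i$ do not depend on $n$. We keep these restrictions and recolor the rest.

We use height functions \cite{thurston}. In a simply connected flat region, direct the edges so that each triangle is a directed cycle. A \emph{height function} increases by $1$ or $-2$ along each edge. Coloring the even heights black gives an admissible coloring. Every admissible coloring arises in this way, and its height function is unique up to the maps $x\mapsto\pm x+2t$, $t\in\mathbb Z$.

The height modulo 3 is a proper 3-coloring of the vertices, which we call the \emph{class}. The minimum of two height functions with the same classes is a height function. A black vertex is \emph{lonely} if all its neighbors are white.

\medskip
(Coloring a cone) Let one of the discs have corners $c_1,\dots,c_m$. Let $d_i$ be the outward unit vector along the bisector at $c_{i+1}$. Sweep the side $c_ic_{i+1}$ along $d_i$ to form a half-strip. Between consecutive half-strips there remains a $60^\circ$ wedge with apex $c_i$, spanned by $d_{i-1}$ and $d_i$.

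Let the colors alternate along $d_i$ in the half-strip, and along both spanning directions in the wedge. Layer by layer, this colors every vertex oppositely to its first neighbor in the preceding layer. As in Case 3 of Lemma \ref{l:disc}, the whole cone is colored acyclically.

Let $\Sigma_i$ consist of the $i$-th half-strip and the adjacent halves of the two wedges. Choose the height function $h$ on $\Sigma_i$ so that it increases by 1 along $d_i$. In the first wedge we then have $h(c_i+xd_{i-1}+yd_i)=h(c_i)+y-x$, and similarly in the second.

Fix an even $M$ much larger than the heights on the side $c_ic_{i+1}$. In $\Sigma_i$, replace each height $h\ge M+2$ by the element of $\{M-1,M,M+1\}$ in its class, and call these vertices \emph{lowered}. This takes the minimum of two height functions and changes nothing near the boundary of $\Sigma_i$. So the coloring remains admissible. We do this for every $i$.

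\begin{claim}\label{c:cone}
In the new coloring of the cone, every lowered black vertex is lonely. There is no black cycle, and every white cycle contains a neighbor of a lowered black vertex. In each $\Sigma_i$, the white hexagons around the lowered black vertices satisfy condition (ii) of Lemma \ref{l:ears}.
\end{claim}

Proof. The lowered black vertices are those of class $M$ with old height at least $M+3$. Their neighbors had height at least $M+1$, so they now have height $M\pm1$ and are white.

Every monochromatic cycle contains a lowered vertex $v$, so it is white. If $h(v)=M+2$, then $v+d_i$ is lowered and black. If $h(v)\ge M+4$, then so is each neighbor of $v$ of class $M$.

Finally, $h$ does not decrease along the two lattice vectors of length $\sqrt3$ at $30^\circ$ to $d_i$. So together with any lowered black vertex, all vertices of its class in the $60^\circ$ sector spanned by these vectors are lowered and black. Any two such sectors overlap in a sector. \ep

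(Walls) We describe the coloring away from the discs by lines of defects, which are essentially the paths of the auxiliary graph in \cite{kardos}. A \emph{wall} of odd height $\ell$ is a polygonal line through vertices of class $\ell$. Each of its steps joins the apexes of two triangles across their common edge. The ends of class $\ell+1$ of these edges must all lie on one side of the wall. If we keep that side on the left, there are three permitted directions, at $120^\circ$ to each other.

Suppose that disjoint walls divide a flat domain into regions. Suppose also that the regions carry even \emph{levels}, with level $\ell+1$ on the side just described and $\ell-1$ on the other. Give the vertices of a wall its height. In a region of level $L$, give each vertex the height in $\{L-1,L,L+1\}$ of its class. Every triangle receives three consecutive heights, so this defines an admissible coloring.

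Far from the disc, our coloring of the cone has this form. Along the middle of each wedge runs a \emph{bundle} of parallel straight walls at unit spacing. Between two bundles lies a region of level $M$. Let $B$ bound the number of walls in a bundle, and fix a constant $\rho$ much larger than $B$.

\begin{claim}\label{c:walls}
For large $n$, the colorings of the cones, kept on large bounded neighborhoods of the discs, extend to a coloring of $T$ that is given by walls outside these neighborhoods. The walls avoid a flat disc containing all but $o(n)$ vertices. Their turns are at distance at least $\rho$ from each other and from these neighborhoods. Non-consecutive straight segments are at distance at least $\rho$, unless one lies in a bundle and the other lies in, or is just leaving, the same bundle.
\end{claim}

Proof. Join a base point to the discs by disjoint arcs. Continuing the height function of the Hamilton cycle along the $i$-th arc, around $D_i$ and back changes it by a map $g_i\colon x\mapsto\pm x+t_i$. With suitable numbering, $g_1\cdots g_r$ is the identity.

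Adding a multiple of 6 to the heights near $D_i$ preserves colors and classes. It does not affect $g_i$ if $g_i$ is a translation, and in that case $t_i$ is bounded. If $g_i$ is a reflection, it changes $t_i$ by an arbitrary multiple of 12, and the heights on the boundary of $D_i$ are $t_i/2+O(1)$.

Make $t_i$ bounded for all reflections but one. Adjust the last so that the product is still the identity; it is then bounded too. Also shift the heights to bounded values at the discs where $g_i$ is a translation. Now the $g_i$ and the levels near the discs range over a finite set, independently of $n$ and of the arcs.

For each of these finitely many data, consider a model sphere with $r$ holes and $r$ arcs. By a partition of unity, it carries a smooth multivalued function with monodromy $g_1,\dots,g_r$ that has the following two properties. Around each hole it passes monotonically from each prescribed level to the next. Outside a regular neighborhood of the holes and arcs, one of its branches vanishes. We may assume that odd integers are regular values. The odd level curves form a finite system of disjoint curves with consistent levels, and their ends match the walls of the bundles. The monodromy is unchanged modulo 6, so it agrees with the classes on $T$.

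To choose the arcs in $T$, take a maximal $R$-separated set in the flat part, where $R$ is a large constant. Its Delaunay triangles have sides between $R$ and $2R$ and angles at least $30^\circ$. A tree of shortest paths in this triangulation reaches the neighborhoods of all discs, has length $o(n)$, and has an embedded neighborhood of width $R/10$. We run the $r$ arcs side by side along the tree. The number of model curves along each arc is bounded, so for large $R$ they can be drawn as far apart as we wish.

Each bundle is spread out as follows. Its outermost wall turns away by $120^\circ$, runs a long distance, and turns back to its former direction. Further out, the next wall does the same with a shorter displacement, and so on. Once the curves are far apart, we replace each by a nearby simple zigzag with long segments in the permitted directions, through vertices of its class. This is possible because these directions positively span the plane. All walls stay within bounded distance of the tree and the discs. \ep

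Let $W$ be the white subgraph in this coloring. It has maximum degree 3, since the coloring is admissible. Let $\Lambda$ consist of the faces of $W$ containing
\begin{itemize}
\item a lowered black vertex, or a lonely black vertex in the part described by walls;
\item one of two consecutive black edges, chosen for each wall in the middle of a straight segment away from the bundles.
\end{itemize}
The first faces are hexagons. The others are octagons with two vertices of degree~2.

\begin{claim}\label{c:check}
The graph $W$ is connected and has even cycle rank, and $\Lambda$ satisfies the conditions of Lemma \ref{l:ears}.
\end{claim}

Proof. Consider the part described by walls. There the black edges are exactly the edges crossed by walls. Two of them meet at an angle only if the common neighbor of their three ends is a turn of a wall. A white vertex on a wall has two white neighbors, which are opposite unless the wall turns there. A white vertex off the walls has three white neighbors, at $120^\circ$ to each other. So a straight monochromatic path has length at most $B+1$.

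The black vertices of a region are the points of a triangular lattice of side $\sqrt3$ in a polygon that runs along the walls. Only those on the boundary of the polygon fail to be lonely. The white vertices off the walls are the centers of the lattice triangles. Each of them has a lonely black neighbor, except for one in each corner of $60^\circ$.

Hence a black path, or a white path avoiding the faces of $\Lambda$, can bend only next to a turn, and at most twice there. The turns are far apart, so such a path has length $O(B)$ and cannot close up. A cycle of either kind would therefore lie where we kept the coloring of a cone, contrary to Claim \ref{c:cone}. This proves (i). It also shows that the black subgraph is a forest, so $W$ is connected.

The faces of $W$ now correspond to the curves. The pentagons have the colors given by a Hamilton cycle, so the number of curves is odd by Lemma \ref{l:parity}. Thus $W$ has even cycle rank.

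The triples within one region are linked. This follows from Claim \ref{c:cone} near the discs, and elsewhere from the fact that the walls bounding the region have long, well separated segments. The two octagons chosen on a wall form a triple with a hexagon on each side of it, and so link the two regions. This proves (ii), and (iii) is clear. \ep

(Counting) Let $2s$ be the cycle rank of $W$. In the large disc of Claim \ref{c:walls}, the graph $W$ is a hexagonal lattice with one face for every three vertices of $T$. So $2s=n/6-o(n)$.

Deep inside this disc, take a set $Q$ of white vertices that is periodic under 7 times the translation lattice of $W$, with one vertex per period. Then $|Q|=n/294-o(n)$. For each $u\in Q$, with white neighbors $v,v',v''$, choose one of the sets
$$\{u\},\qquad\{v\},\qquad\{v',v''\}.$$
Let $U$ be the union of the chosen sets. Then $W-U$ is connected and has cycle rank $2(s-|U|)$.

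Each choice destroys three or five faces of $\Lambda$, and these groups of faces are far apart. The remaining faces still satisfy (ii) and (iii). They also satisfy (i), because a surviving vertex that loses all its faces in $\Lambda$ is a leaf. By Lemmas \ref{l:ears} and \ref{l:count}, $U$ is contained in at least $2^{s-|U|}$ decomposing sets of $W$.

No decomposing set contains two of the three sets at $u$, since it is stable and cannot isolate $u$. So the number of decomposing sets is at least
$$
2^s\Big(\frac12+\frac12+\frac14\Big)^{|Q|}=\Big(2^{1/12}\,(5/4)^{1/294}\Big)^{n-o(n)} .
$$
This exceeds $1.06^n$ for large $n$, because $\frac1{12}+\frac1{294}\log_2\frac54>0.0844$ and $\log_21.06<0.0841$.

Finally, recolor a decomposing set black. The neighbors of each of its vertices alternate in color and are not recolored, so the coloring stays admissible. The white vertices now induce a tree. The corresponding faces of $G$ therefore form a disc bounded by a Hamilton cycle, and different sets give different cycles. This contradiction completes the proof of Theorem \ref{th:main}. \ep

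\section{Concluding remarks}

Let $\mu(n)$ be the least number of Hamilton cycles in a fullerene graph of order $n$. Theorems \ref{th:five} and \ref{th:main} give
$$1.06\le\liminf_{n\to\infty}\mu(n)^{1/n}\le2^{1/10}<1.072 .$$
We have not determined this constant. We conjecture that the upper bound, attained by the $(5,0)$-nanotubes, is its true value.

The proof uses compactness, so it gives no explicit threshold for $n$ and no explicit value of the constant $c$ that works for all $n$.

The treatment of nanotubes is independent of Theorem \ref{th:kardos}. For the other large graphs, that theorem supplies colorings near the pentagons with consistent monodromy and the right parity. Obtaining these directly, perhaps from a stronger form of Lemma \ref{l:disc}, would show without a computer that all large fullerene graphs are hamiltonian.

\end{document}
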